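\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\Q{\mathbf Q}
\newcommand\un{\mathbf 1}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\Cox{Cox}
\DeclareMathOperator\Cov{Cov}

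\title{Quenched mean field limits for Hawkes processes\\ with frozen synapses in a diffusive regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of $N$ nonlinear Hawkes processes whose synaptic weights are in the diffusive scaling and are fixed once and for all. The rows of the synaptic matrix are independent and identically distributed, but the entries of a row may depend on each other in any way, and the operator norm may be of order $\sqrt N$. This class contains balanced networks obeying Dale's law on an Erd\H{o}s--R\'enyi graph, whose limit was an open problem. We determine all possible limits of the law of the network conditionally on its synapses. The limit is a CIR-type equation with a common Brownian noise, evolving in a Gaussian random environment. Propagation of chaos holds if and only if two rows are asymptotically orthogonal. For dense Dale networks, the limit law forgets the realization of the graph if and only if the row sums are asymptotically constant. The proof rests on a martingale built from the conditional laws of the rows given the spikes.
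\end{abstract}

\section*{Introduction}

The point processes of \citet{hawkes} are a standard model for the spike trains of interacting neurons. In a network of size $N$, the spikes of neuron $i$ are counted by a process $Z^{N,i}$ with stochastic intensity $f(X^{N,i}_t)$, where
\begin{equation}\label{model}
X^{N,i}_t=\sum_{j=1}^NJ_{ij}\int_{]0,t[}h(t-s)\,dZ^{N,j}_s .
\end{equation}
Here $f$ is the jump rate function, $h$ is the memory kernel, and $J_{ij}$ is the weight of the synapse from $j$ to $i$. For weights of order $1/N$ the neurons become independent and their intensities become deterministic \citep{dfh,agathe}.

\citet{ell} introduced the diffusive regime, in which the weights are centered and of order $N^{-1/2}$. For $h(t)=e^{-\alpha t}$ they obtained the CIR-type limit
\begin{equation}\label{cir}
d\bar X_t=-\alpha\bar X_t\,dt+\sigma\sqrt{f(\bar X_t)}\,dB_t .
\end{equation}
The Brownian motion $B$ is produced by the network itself, and the neurons are independent only conditionally on it; see also \citet{ell2}. In that model a new weight is drawn at every spike and is sent to all neurons. In a real network a synapse keeps its weight from one spike to the next, its sign is determined by the emitting neuron (Dale's law), and not all pairs are connected. The simplest model with these three properties is
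\begin{equation}\label{dale}
J_{ij}=\frac{V_{ij}\,U_j}{\sqrt{Nq}},\qquad V_{ij}\ \text{i.i.d.\ Bernoulli}(q),
\end{equation}
where the positive and negative numbers $U_j$ balance each other. For $q=1$ all neurons share one potential, and the limit averaged over i.i.d.\ weights $U_j$ was found by \citet{prs} and \citet{erny}. The second paper points out the difficulty of a quenched result, that is, a result conditional on the weights. For $q<1$, \citet{stiefel} treats unbalanced networks in the scaling $1/N$, and discusses \eqref{dale} by heuristics and simulations.

A separate line of work concerns independent \emph{centered} weights of order $N^{-1/2}$, for rate models and diffusions. There the input of each unit becomes a self-consistent Gaussian process, as predicted by \citet{scs}. Rigorous results are due to \citet{bag}, \citet{guionnet} and \citet{dlz}; see \citet{arnesehu} and \citet{touboul} for recent developments. In this setting the limit empirical measure is deterministic. The matrix \eqref{dale} is of a different nature, because its mean has norm of order $\sqrt N$. Its spectrum has random outliers, which disappear if the row sums are constrained \citep{rajan,tao}. Non-rigorous theories of rate networks with such matrices predict a collective input that stays random \citep{landau,hayakawa}; see also \citet{sherf}. To our knowledge, no limit theorem has been proved for \eqref{dale} with $0<q<1$.

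In this paper we find the quenched limit of \eqref{model} for every sequence of matrices with i.i.d.\ rows in the diffusive regime. We only require that the Euclidean norm and the sum of a row be bounded in $L^2$, and that its largest entry vanish. In the limit a neuron carries a label $(b,e,g)$. The number $b$ is its row sum, the vector $e\in\ell^2$ is the part of its row that overlaps with other rows, and $g$ is the norm of the remaining part. Its potential is
\[
\bar X_t=\int_0^th(t-s)\,\big(b\,r_s\,ds+e\cdot dS_s+g\,dG_s\big),
\]
where $r$ is the population rate, $G$ is a private Gaussian input, and the common input solves
\[
dS_t=\cW\big(f(\bar X_t)\big)\,dt+\sqrt{r_t}\,dB_t .
\]
The Brownian term is the one in \eqref{cir}. In the drift, $\cW$ is a white noise over the population, tested against the current profile of firing rates. One part of $\cW$ is renewed at each run of the network. The other part is a trace of the matrix $J$ that survives in the limit and acts as a random environment.

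The difficulty is that a fluctuation of central limit size feeds back into the dynamics at order one. The usual coupling estimates involve the norm of $J$, and large deviation estimates do not see such fluctuations. We work in the filtration of the spikes alone. Given the spikes the rows are independent; integrating them out of the likelihood in this way goes back to \citet{bag}. Our main observation is that the unknown drift is the scalar product of the profile of rates with a weighted sum of the conditional densities of the rows. This sum is a Hilbert space valued martingale, bounded uniformly in $N$. The network then solves a locally Lipschitz equation, with constants independent of $N$, driven by a martingale measure that converges to a white noise. We identify the limit by Gaussian conditioning, as in \citet{bolthausen}.

Section~\ref{sec1} contains the assumptions, the limit system and the results. The convergence theorem (Theorem~\ref{main}) is proved in Section~\ref{sec2}. The criteria for propagation of chaos (Theorem~\ref{chaos}) and for self-averaging (Theorem~\ref{self}) are proved in Sections~\ref{sec3} and~\ref{sec4}. Auxiliary results are gathered in the Appendix.

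\section{Notation, assumptions and main results}\label{sec1}

\subsection{Notation}
\begin{itemize}
\item $T>0$ is an arbitrary fixed horizon. We set $\cX=L^2([0,T])$, and $\cZ$ is the space of finite point measures on $[0,T]$ with the weak topology. We write $z_t=z([0,t])$. The law of the unit rate Poisson process is $\Pi$.
\item $\cL(Y)$ is the law of $Y$. For a Polish space $E$, the space $\cP(E)$ of probability measures carries the Prokhorov metric.
\item For $\chi\in\cP(\cX)$, $\Cox(\chi)\in\cP(\cX\times\cZ)$ is the law of $(x,z)$, where $x\sim\chi$ and, given $x$, $z$ is a Poisson process with intensity $f(x_t)$. The map $\Cox$ is continuous under Assumption~\ref{a1}.
\item For $\xi\in\R^N$, $|\xi|$ is the Euclidean norm, $|\xi|_\infty=\max_j|\xi_j|$ and $b(\xi)=\sum_j\xi_j$.
\item A \emph{white noise} on a separable Hilbert space with orthonormal basis $(\phi_n)$ is the map $W(v)=\sum_nW_n\la v,\phi_n\ra$, where the $W_n$ are i.i.d.\ standard normal. We use this series also when $v$ is random.
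\item A \emph{kernel} is a bounded measurable function $H$ on $[0,T]^2$ with $H(t,s)=0$ for $s\ge t$. For $\delta=T/n$ and $0\le m<n$, let $I_m=\,]m\delta,(m+1)\delta]$. Let $H_{mp}$ be the mean of $H$ on $I_m\times I_p$ if $p<m$, and $H_{mp}=0$ otherwise. The kernel $H^\delta$ equals $H_{mp}$ on $I_m\times I_p$. It converges to $H$ in $L^2$ as $\delta\to0$.
\item $C$ is a constant that may change from line to line. It never depends on $N$.
\end{itemize}

\subsection{Assumptions}

Let $(\pi_i)$ be independent Poisson random measures on $\R_+^2$ with Lebesgue intensity, independent of the matrix $J=J^N$. The network is defined by \eqref{model} and
\[
Z^{N,i}_t=\int_{]0,t]\times\R_+}\un_{\{u\le f(X^{N,i}_s)\}}\,\pi_i(ds,du),\qquad1\le i\le N .
\]

\begin{assu}\label{a1}
The function $f$ is Lipschitz continuous with values in $[f_-,f_+]\subset\,]0,\infty[$. The function $h$ is measurable and bounded on $[0,T]$.
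\end{assu}

Since $f$ is bounded, the network is constructed spike after spike.

\begin{assu}\label{a2}
The rows $J_1,\dots,J_N$ of $J$ are i.i.d.\ with law $\nu^N\in\cP(\R^N)$. Moreover
\[
\sup_N\int\big(|\xi|^2+b(\xi)^2\big)\,\nu^N(d\xi)<\infty,
\]
and $\nu^N(|\xi|_\infty>\varepsilon)\to0$ for every $\varepsilon>0$.
\end{assu}

\begin{assu}\label{a3}
There is a law $\kappa$ on $\R\times\ell^2\times\R_+$ with the following property. If $\xi^1,\xi^2,\dots$ are i.i.d.\ with law $\nu^N$, and $(b^k,e^k,g^k)$ are i.i.d.\ with law $\kappa$, then
\[
\big(b(\xi^k),\ \xi^k\cdot\xi^l\big)_{k,l}\longrightarrow\big(b^k,\ e^k\cdot e^l+(g^k)^2\un_{\{k=l\}}\big)_{k,l}
\]
in the sense of finite dimensional distributions.
\end{assu}

By Fatou's lemma, $b^2+|e|^2+g^2$ is $\kappa$-integrable. We say that $\kappa$ has \emph{finite rank} if $e\in\R^d\subset\ell^2$ almost surely, for some $d$. Assumption~\ref{a3} only selects a subsequence, as the following variant of the representation of \citet{ds} shows. It is proved in the Appendix.

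\begin{prop}\label{compact}
Under Assumption~\ref{a2}, every subsequence has a further subsequence along which Assumption~\ref{a3} holds.
\end{prop}

\begin{example}\label{ex}
Let $q_N\to q\in[0,1]$ with $Nq_N\to\infty$, and let $U_j=U_j^N$ be real numbers such that
\[
\frac1N\sum_jU_j^2\to\sigma^2>0,\qquad\sqrt{\frac{q_N}N}\sum_jU_j\to b_0,\qquad\max_j|U_j|=o\big(\sqrt{Nq_N}\big).
\]
Variance computations and Lindeberg's theorem give Assumptions~\ref{a2} and~\ref{a3}, with $d=1$, in the following cases.
\begin{itemize}
\item[(a)] \emph{Dale's law on an Erd\H{o}s--R\'enyi graph}, that is, \eqref{dale} with parameter $q_N$. Then $e=\sigma\sqrt q$, $g=\sigma\sqrt{1-q}$ and $b\sim\mathcal N(b_0,g^2)$.
\item[(b)] \emph{Fixed in-degrees}, as in \citet{brunel}. The $U_j$ take one positive and one negative value, and each row of $V$ selects uniformly a fraction exactly $q_N$ of each of the two populations. Then $e$ and $g$ are as in (a), and $b=b_0$.
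\item[(c)] \emph{The ensemble of \citet{rajan}}. Take $q_N=1$ and $J_{ij}=(U_j+Y_{ij})/\sqrt N$, with $Y_{ij}$ i.i.d., centered and of variance $g^2$. Then $e=\sigma$ and $b\sim\mathcal N(b_0,g^2)$. Without the $U_j$, one gets $e=0$ and $b_0=0$.
\end{itemize}
\end{example}

\subsection{Main results}

We study the empirical measure and its quenched law,
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{(X^{N,i},Z^{N,i})},\qquad\Q^N=\cL(\mu^N\mid J).
\]
Thus $\Q^N$ is a function of $J$ with values in $\cP(\cP(\cX\times\cZ))$. It describes the statistics of repeated runs of one network.

The limit lives on a product of two probability spaces. A point of the first space $(\Omega',\PP')$ is a neuron. This space is generated by four independent objects: a label $(b,e,g)$ with law $\kappa$, a Brownian motion $\beta$, and two sequences $(\zeta^0_n)$, $(\zeta^1_n)$ of i.i.d.\ standard normal variables. The label and $\zeta^0$ are the frozen attributes of the neuron. We decompose
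\[
L^2(\Omega')=\R\oplus\cH_0\oplus\cH_1
\]
orthogonally, where $\cH_0$ consists of the centered functions of $(b,e,g,\zeta^0)$. We fix orthonormal bases $(\phi^0_n)$ of $\cH_0$ and $(\phi^1_n)$ of $\cH_1$, and define a bounded operator $\cJ$ on $L^2(\Omega')$ by
\[
\cJ1=0,\qquad\cJ\phi^0_n=\zeta^0_n,\qquad\cJ\phi^1_n=\zeta^1_n .
\]
It sends any family of variables to a centered Gaussian family with the same covariance, independent of the label and of $\beta$.

The second space $(\Omega,\PP)$ carries what is common to all neurons. These are independent Brownian motions $B=(B^l)_{l\ge1}$ and, independently, i.i.d.\ white noises $\cW=(\cW^l)_{l\ge1}$ on $\cH_0\oplus\cH_1$, extended by $\cW(1)=0$. The restriction $\cW_0$ of $\cW$ to $\cH_0$ is the \emph{environment}. The limit system is
\begin{equation}\label{limit}
\left\{\begin{aligned}
\bar X_t&=\int_0^tH(t,s)\,\big(b\,r_s\,ds+e\cdot dS_s+g\,dG_s\big),\qquad r_t=\E'[f(\bar X_t)],\\
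dG_t&=\cJ\big(f(\bar X_t)\big)\,dt+\sqrt{r_t}\,d\beta_t,\\
dS_t&=\cW\big(f(\bar X_t)\big)\,dt+\sqrt{r_t}\,dB_t,
\end{aligned}\right.
\end{equation}
with $G_0=0$, $S_0=0$ and $H(t,s)=h(t-s)\un_{\{s<t\}}$. For each $\omega\in\Omega$, $\bar X_t$ and $G_t$ are random variables on $\Omega'$, whereas $r_t$ and $S_t$ depend on $\omega$ only. We set
\[
\bar\mu=\Cox\big(\text{law of $\bar X$ under }\PP'\big),
\]
which is a random measure defined on $\Omega$.

If $H$ is replaced by $H^\delta$, then \eqref{limit} is an explicit recursion over the intervals $I_m$. Its series converge almost surely by Lemma~\ref{cond}. We call the resulting measure $\bar\mu^\delta$, and put $\Q^\delta=\cL(\bar\mu^\delta\mid\cW_0)$.

In finite rank we keep $d$ coordinates of $S,B,\cW$ and solve \eqref{limit} directly. Under a reference probability $\PP^0$, let $B^0$ be a $d$-dimensional Brownian motion independent of $\cW$.

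\begin{prop}\label{exist}
Suppose that $\kappa$ has finite rank. The first two lines of \eqref{limit}, together with $dS_t=\sqrt{r_t}\,dB^0_t$, have a unique solution adapted to $B^0$. Put $\theta_t=\cW(f(\bar X_t))$ and
\begin{equation}\label{density}
D=\exp\Big(\int_0^T\frac{\theta_t\cdot dS_t}{r_t}-\frac12\int_0^T\frac{|\theta_t|^2}{r_t}\,dt\Big).
\end{equation}
Then $\E^0[D\mid\cW]=1$. Under $\PP=D\cdot\PP^0$, the system \eqref{limit} holds with a Brownian motion $B$ independent of $\cW$.
\end{prop}

This is proved in the Appendix, and it is the solution of \eqref{limit} that we refer to below. Here is our main result.

\begin{thm}\label{main}
Suppose that Assumptions~\ref{a1}, \ref{a2} and~\ref{a3} hold.
\begin{itemize}
\item[(i)] The quenched law $\Q^N$ converges in distribution to a random element $\Q$ of $\cP(\cP(\cX\times\cZ))$. The distribution of $\Q$ depends on the matrices only through $\kappa$. It is also the limit in distribution of $\Q^\delta$ as $\delta\to0$.
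\item[(ii)] If $\kappa$ has finite rank, then $\Q$ is distributed as $\cL(\bar\mu\mid\cW_0)$. Explicitly, one can take $\Q(F)=\E^0[D\,F(\bar\mu)\mid\cW_0]$ for bounded measurable $F$.
\end{itemize}
\end{thm}

By Proposition~\ref{compact}, this describes all limit points under Assumptions~\ref{a1} and~\ref{a2}. Averaging over $J$ shows that $\mu^N$ converges in distribution. Hence finitely many neurons picked at random become i.i.d.\ conditionally on the limit measure. The next result says when the conditioning can be dropped.

\begin{thm}\label{chaos}
Suppose that Assumptions~\ref{a1}, \ref{a2} and~\ref{a3} hold, and that $0$ belongs to the essential support of $h$. Then $\mu^N$ converges in probability to a deterministic measure if and only if $e=0$ almost surely, that is, if and only if $J_1\cdot J_2\to0$ in probability.
\end{thm}

The last result says when the limit remembers the matrix. It covers all cases of Example~\ref{ex} in which $e\neq0$.

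\begin{thm}\label{self}
In the setting of Theorem~\ref{chaos}, suppose that $f$ is strictly increasing, that $d=1$, and that $e>0$ and $g\ge0$ are constants.
\begin{itemize}
\item[(i)] Almost surely, $\Q$ has no atom.
\item[(ii)] $\Q$ is deterministic if and only if $b$ is almost surely constant.
\end{itemize}
\end{thm}

For Dale networks we obtain three regimes. On sparse graphs ($q=0$) there is propagation of chaos. On dense Erd\H{o}s--R\'enyi graphs ($0<q<1$) there is a common noise, and the law of the macroscopic activity depends on the realization of the graph, even if $\sum_jU_j=0$ exactly. On dense graphs with fixed in-degrees the common noise remains, but the dependence on the graph disappears. This last dichotomy is a nonlinear counterpart of the one found for outliers by \citet{rajan} and \citet{tao}. Finally, for $q=1$, $b_0=0$ and $h(t)=e^{-\alpha t}$, the variable $\bar X_t$ is constant on $\Omega'$ and \eqref{limit} reduces to \eqref{cir}.

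\begin{rem}
Let $q>0$ in Example~\ref{ex}(a), and let the $U_j$ be i.i.d., centered and of variance $\sigma^2$. By Skorokhod's representation theorem we may apply Theorem~\ref{main} conditionally on the $U_j$. The conclusion holds with $b_0\sim\mathcal N(0,q\sigma^2)$ as an additional, independent part of the environment.
\end{rem}

\begin{rem}
The proof uses both bounds on $f$, and gives no rate in $N$. The diagonal entries $J_{ii}$ are kept, as in \citet{ell}, since removing them would destroy the equality in law of the rows. Row sums of order $\sqrt N$ that are cancelled dynamically \citep{vvs} form another regime, which we do not treat.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{sec2}

Until Subsection~\ref{concl} we replace $h(t-s)$ in \eqref{model} by an arbitrary kernel $H(t,s)$, and we average over $J$. The quenched statement will follow by placing several runs one after the other. We write $\nu=\nu^N$ and $Z^i=Z^{N,i}$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\nu)$, or to $L^2(\nu\otimes\nu)$ for functions of two rows.

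We shall use the following fact twice \citep[Theorem~3.2]{kallenberg}:
\begin{itemize}
\item[(F)] infinite exchangeable sequences in a Polish space converge in distribution if and only if their directing measures do.
\end{itemize}

\subsection{The rows given the spikes}

Let $(\cF_t)$ be the filtration generated by $Z=(Z^1,\dots,Z^N)$. It does not contain $J$. For every $\xi\in\R^N$ define
\[
\Gamma_t(\xi)=\xi\cdot Z_t,\qquad X_t(\xi)=\int_0^tH(t,s)\,d\Gamma_s(\xi),\qquad a_t(\xi)=f(X_t(\xi)).
\]
The process $a(\xi)$ is $(\cF_t)$-predictable, and $X^{N,i}=X(J_i)$. Let $\chi^N\in\cP(\cX)$ be the image of $\nu$ under $\xi\mapsto X(\xi)$. It is the law of the potential that a neuron with a new, independent row would have.

For a positive function $c$ of time and a simple $z\in\cZ$, put
\[
\cE_t(c,z)=\exp\Big(\int_{]0,t[}\log c_s\,dz_s+\int_0^t(1-c_s)\,ds\Big).
\]
Looking at the jumps and between the jumps, one checks that
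\begin{equation}\label{ratio}
\frac{\cE_t(c,z)}{\cE_t(\lambda,z)}=1+\int_{]0,t[}\frac{\cE_s(c,z)}{\cE_s(\lambda,z)}\Big(\frac{c_s}{\lambda_s}-1\Big)(dz_s-\lambda_s\,ds).
\end{equation}

A \emph{rate field} is a measurable function $c_t(\xi)$ with values in $[f_-,f_+]$. To a rate field and a spike train $z$ we associate
\begin{gather*}
\rho_s=\int\cE_s(c(\xi),z)\,\nu(d\xi),\qquad\ell_s(\xi)=\frac{\cE_s(c(\xi),z)}{\rho_s},\qquad\lambda_s=\la c_s,\ell_s\ra,\\
\Phi_s=\sqrt{\rho_s\lambda_s},\qquad\Psi_s(\xi)=\Phi_s\,\ell_s(\xi)\Big(\frac{c_s(\xi)}{\lambda_s}-1\Big),\\
u_t[c](s,z)=\un_{\{s\le t\}}\Big(\Phi_s+\int_s^t\la c_v,\Psi_s\ra\,dv\Big).
\end{gather*}
We write $\Phi_s[c](z)$ and so on when the arguments matter. Integrating \eqref{ratio} with $\lambda\equiv1$ against $\nu$ shows that $\rho_t=\cE_t(\lambda,z)$. Hence \eqref{ratio} gives $\ell_v=1+\int_{]0,v[}(\Psi_s/\Phi_s)(dz_s-\lambda_sds)$. We insert this in $\lambda_v=\la c_v,\ell_v\ra$ and integrate over $v$. This yields, for every $z$,
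\begin{equation}\label{pathwise}
z_t-\int_0^t\la c_s,1\ra\,ds=\int_0^T\frac{u_t[c](s,z)}{\Phi_s}\,(dz_s-\lambda_s\,ds).
\end{equation}

Let $\HH$ be the subspace of $L^2(ds\otimes\Pi)$ formed by the predictable functions $u(s,z)$. Let $c$ be deterministic, and let $z$ be the Cox process with intensity $c(\xi)$, $\xi\sim\nu$. Its law on $[0,s[$ is $\rho_s\Pi$, and its intensity in its own filtration is $\lambda$. So \eqref{pathwise} and the It\^o isometry give
\begin{equation}\label{gram}
\la u_t[c],u_{t'}[c]\ra_\HH=\Cov(z_t,z_{t'})=\int_0^{t\wedge t'}\la c_s,1\ra\,ds+\int_0^t\!\!\int_0^{t'}\Cov_\nu(c_s,c_{s'})\,ds'ds .
\end{equation}

We now take $c=a$ and $z=Z^i$, and denote the resulting predictable processes by $\rho^i,\ell^i,\lambda^i$. Note that $\lambda^i\in[f_-,f_+]$. Each $Z^i$ is dominated by a Poisson process of rate $f_+$, so $C^{Z^i_T}$ has moments of all orders, bounded uniformly in $i$ and $N$.

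\begin{lem}\label{filter}
\begin{itemize}
\item[(i)] Given $\cF_t$, the rows are independent and $J_i$ has law $\ell^i_t\,\nu$. The processes $M^i_t=Z^i_t-\int_0^t\lambda^i_sds$ are orthogonal $(\cF_t)$-martingales with brackets $\int_0^t\lambda^i_sds$.
\item[(ii)] If $c$ is a predictable process with values in a fixed compact subset of $]0,\infty[$, the variables $\cE_t(c,Z^i)/\rho^i_t$, $i\le N$, are uncorrelated, with mean $1$ and variance at most $C$.
\item[(iii)] If $\varphi$ is a bounded function of $z|_{[0,t[}$, the variables $\varphi(Z^i)/\rho^i_t$, $i\le N$, are uncorrelated, with mean $\Pi(\varphi)$ and variance at most $C\|\varphi\|_\infty^2$.
\end{itemize}
\end{lem}

\begin{proof}
By Girsanov's theorem for point processes \citep[Chapter~VI]{bremaud}, the joint law of $J$ and $Z|_{[0,t]}$ is
\[
\prod_{i=1}^N\cE_t\big(a(J_i),Z^i\big)\,\nu(dJ_i)\,\Pi(dZ^i).
\]
The function $a(\cdot)$ depends on $Z$ only, so the $i$-th factor involves no other row than $J_i$. This gives the conditional law of the rows. The $(\cF_t)$-intensity of $Z^i$ is therefore $\E[a_t(J_i)\mid\cF_t]=\lambda^i_t$. The $Z^i$ have no common jumps, which proves (i).

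By \eqref{ratio}, $\cE_t(c,Z^i)/\rho^i_t-1$ is an integral against $M^i$ of a predictable process bounded by $C^{1+Z^i_T}$. This proves (ii). For $i\ne j$, $1/(\rho^i_t\rho^j_t)$ is the Girsanov density that changes both intensities $\lambda^i,\lambda^j$ to $1$. It makes $Z^i$ and $Z^j$ independent unit Poisson processes on $[0,t]$. The same holds for a single index, and (iii) follows.
\end{proof}

The next lemma reduces the study of $\mu^N$ to that of $\chi^N$.

\begin{lem}\label{emp}
If $(\chi^N)$ is tight, the distance between $\mu^N$ and $\Cox(\chi^N)$ tends to $0$ in probability.
\end{lem}

\begin{proof}
Let $F(x,z)=F_1(x)e^{-\int\varphi\,dz}$, with $F_1$ measurable, $|F_1|\le1$, and $\varphi\ge0$ continuous. By Lemma~\ref{filter}(i), the conditional variance of $\mu^N(F)$ given $\cF_T$ is at most $1/N$. Its conditional mean is
\[
\int F_1(X(\xi))\,e^{-\int_0^T(1-e^{-\varphi_s})a_s(\xi)ds}\,\Big(\frac1N\sum_i\frac{\cE_T(e^{-\varphi}a(\xi),Z^i)}{\rho^i_T}\Big)\nu(d\xi).
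\]
Replacing the last bracket by $1$ gives $\Cox(\chi^N)(F)$. So Lemma~\ref{filter}(ii) yields
\[
\E\big|\mu^N(F)-\Cox(\chi^N)(F)\big|\le C_\varphi N^{-1/2}.
\]
Taking $\varphi=0$ and indicator functions $F_1$ shows that the first marginal of $\E\mu^N$ is tight. The second marginal is tight by Poisson domination. Hence the pair $(\mu^N,\Cox(\chi^N))$ is tight. Countably many continuous functions $F$ of the above form determine a measure, so every limit point of the pair is carried by the diagonal.
\end{proof}

\subsection{A closed equation and its discretization}

For $\xi\in\R^N$ and a possibly random function $u(s,z)$, define the Stieltjes integral
\[
W^\xi(u)=\sum_{i=1}^N\xi_i\int_0^T\frac{u(s,Z^i)}{\sqrt{\rho^i_s\lambda^i_s}}\,dM^i_s .
\]
If the processes $u(s,Z^i)$ are predictable, Lemma~\ref{filter}(i) gives
\begin{equation}\label{iso}
\E\big[W^\xi(u)^2\big]=\sum_i\xi_i^2\,\E\int_0^T\frac{u(s,Z^i)^2}{\rho^i_s}\,ds .
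\end{equation}
For deterministic $u\in\HH$ this equals $|\xi|^2\|u\|_\HH^2$, by Lemma~\ref{filter}(iii).

For a predictable rate field $c$ put
\[
\Gamma_t[c](\xi)=b(\xi)\int_0^t\la c_s,1\ra\,ds+W^\xi(u_t[c]).
\]
Identity \eqref{pathwise} holds path by path, so we may apply it with $c=a$ and $z=Z^i$. Multiplying by $\xi_i$ and summing gives $\Gamma=\Gamma[a]$. The network thus solves the closed equation
\begin{equation}\label{closed}
X_t=\int_0^tH(t,s)\,d\Gamma_s[a],\qquad a=f(X).
\end{equation}
The integrand $u_t[c](s,\cdot)$ anticipates, but only through the factor $c_v$, which Fubini's theorem takes out of the integral:
\begin{equation}\label{semi}
d\Gamma_t[c](\xi)=\Big(b(\xi)\la c_t,1\ra+\big\la c_t,\Lambda_t[c](\xi,\cdot)\big\ra\Big)dt+dm_t[c](\xi),
\end{equation}
where
\[
m_t[c](\xi)=W^\xi\big(\un_{[0,t]}\Phi[c]\big),\qquad\Lambda_t[c](\xi,\xi')=W^\xi\big(\un_{[0,t]}\Psi[c](\xi')\big).
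\]
These are martingales with values in $L^2(\nu)$ and $L^2(\nu\otimes\nu)$.

Put $w_i=\int\xi_i^2\,\nu(d\xi)$, so that $\sum_iw_i\le C$. For every rate field, the quantities $\cE_s,\rho_s,\ell_s,\lambda_s,\Phi_s$ lie pointwise between $C^{-1-z_s}$ and $C^{1+z_s}$. By \eqref{iso}, Doob's inequality and \eqref{semi}, we obtain the basic a priori bounds
\begin{equation}\label{apriori}
\E\sup_{t\le T}\|\Lambda_t[a]\|^2\le C,\qquad\E\Big\|\int_0^Tk_s\,d\Gamma_s\Big\|^2\le C\int_0^Tk_s^2\,ds,
\end{equation}
for every bounded deterministic function $k$.

We now discretize \eqref{closed} while keeping the same driving noise $W$. Define
\begin{equation}\label{scheme}
X^\delta_t=\int_0^tH^\delta(t,s)\,d\Gamma_s[a^\delta],\qquad a^\delta=f(X^\delta).
\end{equation}
This is an explicit recursion, and $X^\delta$ is constant and $\cF_{m\delta}$-measurable on $I_m$. Let $\chi^{N,\delta}$ be the image of $\nu$ under $X^\delta$.

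\begin{prop}\label{stab}
For every $\varepsilon>0$,
\[
\lim_{\delta\to0}\ \sup_N\ \PP\Big(\int_0^T\|X_t-X^\delta_t\|^2dt>\varepsilon\Big)=0 .
\]
In particular, the distance between $\cL(\chi^N)$ and $\cL(\chi^{N,\delta})$ tends to $0$ with $\delta$, uniformly in $N$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\Delta_s=\|a_s-a^\delta_s\|$. For each $\xi$ and $z$,
\[
\big|\cE_s(a(\xi),z)-\cE_s(a^\delta(\xi),z)\big|\le C^{1+z_s}\int_{]0,s[}|a_v(\xi)-a^\delta_v(\xi)|\,(dv+dz_v).
\]
We take $L^2(\nu)$ norms and use the pointwise upper and lower bounds above. With the Cauchy--Schwarz inequality and $z_s\le2^{z_s}$, we find a constant $A>1$, depending only on $f$ and $T$, such that at $z=Z^i$
\begin{equation}\label{lip}
\frac{|\Phi_s[a]-\Phi_s[a^\delta]|^2+\|\Psi_s[a]-\Psi_s[a^\delta]\|^2}{\rho^i_s}\le A^{1+Z^i_s}\Big(\Delta_s^2+\int_{]0,s[}\Delta_v^2\,(dv+dZ^i_v)\Big).
\end{equation}
For $R\ge1$ let
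\[
\tau=\inf\Big\{t:\ \|\Lambda_t[a]\|^2+\sum_iw_iA^{Z^i_t}>R\Big\}.
\]
By \eqref{apriori}, $\PP(\tau\le T)\le C/R$. Put $\psi(t)=\E[\un_{\{t\le\tau\}}\Delta_t^2]$, which is bounded.

\textbf{Step 2.} Since $\lambda^i\le f_+$, we have $\E[A^{Z^i_s}\mid\cF_v]\le CA^{Z^i_v}$ for every stopping time $v\le s$. We use this bound and then compensate $dZ^i_v$, recalling that $\un_{\{v\le\tau\}}\Delta_v^2$ is predictable. This gives
\[
\E\Big[\un_{\{s\le\tau\}}A^{Z^i_s}\int_{]0,s[}\Delta_v^2\,(dv+dZ^i_v)\Big]\le C\int_0^s\E\big[\un_{\{v\le\tau\}}\Delta_v^2A^{Z^i_v}\big]dv .
\]
We multiply by $w_i$ and sum over $i$. Since $\sum_iw_iA^{Z^i_v}\le R$ for $v<\tau$, \eqref{iso} and \eqref{lip} yield
\begin{equation}\label{mart}
\E\|m_{t\wedge\tau}[a]-m_{t\wedge\tau}[a^\delta]\|^2+\E\|\Lambda_{t\wedge\tau}[a]-\Lambda_{t\wedge\tau}[a^\delta]\|^2\le CR\int_0^t\psi(s)\,ds .
\end{equation}

\textbf{Step 3.} Write
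\[
X_t-X^\delta_t=\int_0^t(H-H^\delta)(t,s)\,d\Gamma_s+\int_0^tH^\delta(t,s)\,d\big(\Gamma_s[a]-\Gamma_s[a^\delta]\big).
\]
By \eqref{apriori}, the first term has mean square norm at most $C\varepsilon_\delta(t)$, where $\varepsilon_\delta(t)=\int_0^T(H-H^\delta)^2(t,s)ds$. For $s<\tau$, the difference of the drifts in \eqref{semi} has norm at most
\[
(C+\sqrt R)\,\Delta_s+f_+\|\Lambda_s[a]-\Lambda_s[a^\delta]\| .
\]
On $\{t\le\tau\}$ the martingale part may be stopped at $\tau$, and $|H^\delta|\le\|H\|_\infty$. So \eqref{mart} gives
\[
\E\big[\un_{\{t\le\tau\}}\|X_t-X^\delta_t\|^2\big]\le C\varepsilon_\delta(t)+CR\int_0^t\psi(s)\,ds,
\]
with $C$ independent of $\delta$ and $R$. As $f$ is Lipschitz, $\psi(t)$ is at most $C$ times the left side. By Gr\"onwall's lemma, the probability in the statement is at most
\[
C/R+Ce^{CR}\varepsilon^{-1}\|H-H^\delta\|_{L^2}^2 .
\]
Let $\delta\to0$ and then $R\to\infty$.
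\end{proof}

\subsection{Convergence of the discretized system}

In this subsection $\delta=T/n$ is fixed. The rows $\xi^1,\xi^2,\dots$ are i.i.d.\ with law $\nu$ and independent of the network.

\begin{lem}\label{clt}
Let $W^l$ and $\tilde W^k$, $l,k\ge1$, be independent white noises on $\HH$, independent of the labels of Assumption~\ref{a3}. In the sense of finite dimensional distributions in $k\ge1$ and $u\in\HH$,
\[
\big(b(\xi^k),\,W^{\xi^k}(u)\big)\longrightarrow\Big(b^k,\ \sum_le^k_lW^l(u)+g^k\tilde W^k(u)\Big).
\]
\end{lem}

\begin{proof}
By \eqref{iso} it is enough to consider bounded functions $u$. We condition on the $\xi^k$. By Skorokhod's representation theorem we may assume that they are deterministic, that their sums and scalar products converge, and that $|\xi^k|_\infty\to0$. The bracket of the martingales $W^{\xi^k}(\un_{[0,t]}u)$ and $W^{\xi^l}(\un_{[0,t]}u')$ is
\[
\int_0^t\sum_i\xi^k_i\xi^l_i\,\frac{(uu')(s,Z^i)}{\rho^i_s}\,ds .
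\]
By Lemma~\ref{filter}(iii), its $L^2$ distance to $(\xi^k\cdot\xi^l)\la\un_{[0,t]}u,u'\ra_\HH$ is at most $C|\xi^k|_\infty|\xi^l|$, which tends to $0$. The expected sum of the fourth powers of the jumps is at most $C|\xi^k|_\infty^2|\xi^k|^2$, so Lindeberg's condition holds. The martingale central limit theorem \citep[Section~VIII.3]{js} gives a centered Gaussian limit with covariance $(e^k\cdot e^l+(g^k)^2\un_{\{k=l\}})\la u,u'\ra_\HH$.
\end{proof}

We describe the limit of $\chi^{N,\delta}$ in a way that does not depend on a particular representation. A \emph{Gaussian recursion} is a family of variables on a product $\Omega\times\Omega'$ of probability spaces, where $\Omega'$ carries a label $(b,e,g)\sim\kappa$, such that for $0\le m<n$
\begin{equation}\label{rec}
x_m=\sum_{p<m}H_{mp}\gamma_p,\qquad r_m=\E'[f(x_m)],\qquad\gamma_m=\delta\,b\,r_m+e\cdot\mathsf S_m+g\,\mathsf G_m .
\end{equation}
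Setting
\[
\Sigma_{mp}=\delta\,r_m\un_{\{m=p\}}+\delta^2\Cov'\big(f(x_m),f(x_p)\big),
\]
we further require the following.
\begin{itemize}
\item[(R1)] $\mathsf S_m=(W^l(v_m))_{l\ge1}$, where the $W^l$ are independent white noises defined on $\Omega$. The vector $v_m$ is a measurable function of $\mathsf S_0,\dots,\mathsf S_{m-1}$, and the Gram matrix of the $v_m$ is $\Sigma$.
\item[(R2)] For almost every $\omega$, the vector $(\mathsf G_m)$ is centered Gaussian under $\PP'$, with covariance $\Sigma$, and is independent of the label.
\end{itemize}
Let $\chi^\delta$ be the law under $\PP'$ of the step function equal to $x_m$ on $I_m$.

\begin{lem}\label{unique}
The distribution of $\chi^\delta$ is the same for all Gaussian recursions.
\end{lem}

\begin{proof}
We have $\Sigma\ge\delta f_-\,\mathrm{Id}$. Let $L$ be its lower triangular Cholesky factor. By Lemma~\ref{cond}, $\mathsf S=L\eta$, where the $\eta^l_m$ are i.i.d.\ standard normal. By (R2), $\eta'=L^{-1}\mathsf G$ is standard Gaussian under $\PP'$ and independent of the label. Thus
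\[
\gamma_m=\delta\,b\,r_m+\sum_{p\le m}L_{mp}\,(e\cdot\eta_p+g\,\eta'_p).
\]
The number $r_m$ and the $m$-th row of $L$ are determined by the $\PP'$-law of $(\gamma_p)_{p<m}$. By induction, the $\PP'$-law of $(\gamma_p)_{p\le m}$ is a function of $\eta$ which depends only on $f$, $\kappa$, $\delta$ and the $H_{mp}$.
\end{proof}

\begin{prop}\label{disc}
As $N\to\infty$, $\chi^{N,\delta}$ converges in distribution to $\chi^\delta$.
\end{prop}

\begin{proof}
\textbf{Step 1: a compact family of test functions.} Let $c$ be a rate field equal to $c_p$ on $I_p$. The function $u_{(m+1)\delta}[c]-u_{m\delta}[c]$ depends on $c$ and $\nu$ only through the law $\mathfrak m$ of $(c_0,\dots,c_m)$ under $\nu$. We denote it by $v_m[\mathfrak m]$. The parameter $\mathfrak m$ ranges over the compact space $\cM_m=\cP([f_-,f_+]^{m+1})$.

For $s\in I_p$, let $\mathbf k(s,z)\in\mathbb N^{p+1}$ list the numbers of points of $z$ in $I_0,\dots,I_{p-1}$ and $I_p\cap\,]0,s[$. The explicit formulas show that
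\[
v_m[\mathfrak m](s,z)=F_{m,p,\mathbf k(s,z)}(\mathfrak m,s),\qquad s\in I_p,
\]
where $F_{m,p,\mathbf k}$ and $\partial_sF_{m,p,\mathbf k}$ are continuous on $\cM_m\times\bar I_p$ and bounded by $C^{1+|\mathbf k|}$. Here $|\mathbf k|$ is the sum of the entries of $\mathbf k$. Consider the martingales
\[
W^\xi_{p,\mathbf k}(t)=W^\xi\big(\un_{\{s\in I_p,\ s\le t,\ \mathbf k(s,z)=\mathbf k\}}\big).
\]
By \eqref{iso} and Doob's inequality, $\E\sup_t|W^\xi_{p,\mathbf k}(t)|\le|\xi|\,C^{1+|\mathbf k|}/\sqrt{\mathbf k!}$. Moreover
\[
W^\xi(v_m[\mathfrak m])=\sum_{p,\mathbf k}\int_{I_p}F_{m,p,\mathbf k}(\mathfrak m,s)\,dW^\xi_{p,\mathbf k}(s).
\]
We integrate by parts in $s$. Since $\sum_{\mathbf k}C^{|\mathbf k|}/\sqrt{\mathbf k!}<\infty$, dominated convergence gives
\[
\E\sup_{\mathrm{dist}(\mathfrak m,\mathfrak m')\le\varepsilon}\big|W^\xi(v_m[\mathfrak m])-W^\xi(v_m[\mathfrak m'])\big|\le|\xi|\,o(1)\qquad(\varepsilon\to0),
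\]
where $o(1)$ does not depend on $N$ or $\xi$.

The same argument shows that, for a white noise $W$ on $\HH$, the field $\mathbb W=(W(v_m[\cdot]))_{m<n}$ has a version in the Banach space $\mathbb B=\prod_mC(\cM_m)$. By the theorem of \citet{itonisio}, the series defining $W(v_m[\mathfrak m])$ converges to this version uniformly in $\mathfrak m$, almost surely. We may therefore substitute a random $\mathfrak m$.

\textbf{Step 2: convergence.} Put $\Theta(\xi)=(b(\xi),(W^\xi(v_m[\cdot]))_m)\in\R\times\mathbb B$. By Step 1 and Lemma~\ref{clt}, the sequence $(\Theta(\xi^k))_k$ converges in distribution to
\[
\Big(b^k,\ \sum_le^k_l\,\mathbb W^l+g^k\,\tilde{\mathbb W}^k\Big)_k .
\]
The series converges in $\mathbb B$, since its terms are independent and a block of them is distributed as $(\sum_{l\in\text{block}}(e^k_l)^2)^{1/2}\,\mathbb W$ given $e^k$. Let $\Xi^N$ be the image of $\nu$ under $\Theta$. By (F), $\Xi^N$ converges in distribution to the conditional law $\Xi$ of $(b,\sum_le_l\mathbb W^l+g\tilde{\mathbb W})$ given $(\mathbb W^l)_l$.

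For any $P\in\cP(\R\times\mathbb B)$, define functions of $(b,\mathrm w)\in\R\times\mathbb B$ recursively by
\[
x_m=\sum_{p<m}H_{mp}\gamma_p,\qquad\gamma_m=\delta\,b\int f(x_m)\,dP+\mathrm w_m(\mathfrak m_m),
\]
where $\mathfrak m_m$ is the law of $(f(x_0),\dots,f(x_m))$ under $P$. By induction, $x_m$ and $\gamma_m$ are jointly continuous in $(P,b,\mathrm w)$. Hence the law $\mathcal R(P)$ of the step function $x$ under $P$ is a continuous function of $P$. By \eqref{scheme}, $\chi^{N,\delta}=\mathcal R(\Xi^N)$, which therefore converges in distribution to $\mathcal R(\Xi)$.

\textbf{Step 3: identification.} For $P=\Xi$, the recursion is \eqref{rec} with $v_m=v_m[\mathfrak m_m]$, $\mathsf S_m=(W^l(v_m))_l$ and $\mathsf G_m=\tilde W(v_m)$. By \eqref{gram}, the Gram matrix of the $v_m$ is $\Sigma$. The noise $\tilde W$ is independent of the label and of the $W^l$, which gives (R2). By induction, $\mathfrak m_m$ is a measurable function of $\mathsf S_0,\dots,\mathsf S_{m-1}$, which gives (R1).
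\end{proof}

\subsection{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1: the averaged limit.} By Propositions~\ref{stab} and~\ref{disc}, the family $\cL(\chi^\delta)$ is Cauchy as $\delta\to0$. It therefore converges to some $\cL(\chi)$, and $\cL(\chi^N)$ has the same limit. By Lemma~\ref{emp},
\begin{equation}\label{annealed}
\lim_{N\to\infty}\cL(\mu^N)=\cL(\Cox(\chi))=\lim_{\delta\to0}\cL(\Cox(\chi^\delta)).
\end{equation}
This holds for every kernel and every horizon.

\textbf{Step 2: several runs of the network.} Fix $K\ge1$. On the horizon $KT$, consider the kernel equal to $h(t-s)$ when $s<t$ lie in the same block $](k-1)T,kT]$, and to $0$ otherwise. Given $J$, the $K$ blocks of this network are independent copies of the original network. Their empirical measures $\mu^{N,1},\dots,\mu^{N,K}$ are thus conditionally i.i.d.\ with law $\Q^N$. Restriction to the blocks is continuous at spike trains with no point on their boundaries. So by \eqref{annealed}, $(\mu^{N,k})_{k\le K}$ converges in distribution. Its limit is also the limit, as $\delta\to0$, of the block marginals of $\Cox(\chi^\delta)$ for the block kernel.

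\textbf{Step 3: several runs of the limit.} Take $K$ copies of \eqref{limit} with kernel $H^\delta$. They share $(b,e,g,\zeta^0)$ and $\cW_0$, and have independent copies of $(\beta,\zeta^1)$, of $B$ and of $\cW|_{\cH_1}$. The measures $\bar\mu^{\delta,1},\dots,\bar\mu^{\delta,K}$ are i.i.d.\ with law $\Q^\delta$ given $\cW_0$.

On the enlarged space $\Omega'$, the copies $\cH_1^1,\dots,\cH_1^K$ of $\cH_1$ are orthogonal to $\cH_0$. They are also orthogonal to each other, by conditional independence given $(b,e,g,\zeta^0)$. Put $\cH=\cH_0\oplus\bigoplus_k\cH_1^k$. The $K$ copies of $\cW$ define i.i.d.\ white noises on $\cH$. The $K$ copies of $\cJ$ define an isometry from $\cH$ to a Gaussian space independent of the label and of the copies of $\beta$.

Now place the $K$ solutions one after the other. Let $x_m$ be the value of $\bar X$ on $I_m$, and let $\mathsf S_m,\mathsf G_m$ be the increments of $S,G$ over $I_m$. Then \eqref{rec}, (R1) and (R2) hold for the block kernel, with
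\[
v_m=\big(\delta\,(f(x_m)-r_m),\ \sqrt{r_m}\,\un_{I_m}\big)\in\cH\oplus L^2([0,KT]).
\]
By Lemma~\ref{unique}, the block marginals of $\Cox(\chi^\delta)$ are distributed as $(\bar\mu^{\delta,k})_{k\le K}$.

We have shown that $(\mu^{N,k})_{k\ge1}$ as $N\to\infty$, and $(\bar\mu^{\delta,k})_{k\ge1}$ as $\delta\to0$, converge in distribution to the same exchangeable sequence. Let $\Q$ be its directing measure. Assertion (i) follows from (F).

\textbf{Step 4: finite rank.} Under $\PP^0$, let $(\bar X^\delta,r^\delta,S^\delta)$ be the solution of Proposition~\ref{exist} with $H^\delta$ in place of $H$. Let $\theta^\delta$, $D^\delta$ and $\bar\mu^\delta$ be defined accordingly. Under $D^\delta\cdot\PP^0$ this is the recursion that defines $\Q^\delta$, so
\[
\Q^\delta(F)=\E^0[D^\delta F(\bar\mu^\delta)\mid\cW_0].
\]
The Lipschitz estimate \eqref{picard} below and Gr\"onwall's lemma give $\E^0\E'\int_0^T|\bar X^\delta_t-\bar X_t|^2dt\to0$. Under $\PP^0$ these processes are independent of $\cW$, whence
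\[
\E^0|\theta^\delta_t-\theta_t|^2\le d\;\E^0\E'|f(\bar X^\delta_t)-f(\bar X_t)|^2 .
\]
So $D^\delta\to D$ and $\bar\mu^\delta\to\bar\mu$ in probability. All the densities have mean $1$, hence $D^\delta\to D$ in $L^1$. For bounded continuous $F$, $\Q^\delta(F)$ therefore converges in $L^1$ to $\E^0[DF(\bar\mu)\mid\cW_0]$. Together with (i), this proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{chaos}}\label{sec3}

Two independent copies $e^1,e^2$ of $e$ are almost surely orthogonal if and only if $e=0$ almost surely. To see this, consider a neighborhood of a nonzero point of the support. The two conditions in the statement are thus equivalent.

If $e=0$, the first two lines of \eqref{limit} involve no common variable. Then $\bar\mu$ is deterministic, and we conclude by Theorem~\ref{main}(ii).

Conversely, suppose that $\mu^N$ has a deterministic limit. By \eqref{annealed}, so has $\chi^N$. Let $\bar h(t)=\int_0^th(s)ds$. For $t>0$, the number $n_t=\|\bar h\|_{L^2([0,t])}$ is positive. Define
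\[
Y_t(x)=\frac1{n_t}\int_0^tx_s\,ds,\qquad k_t(s)=\frac{\bar h(t-s)}{n_t}\,\un_{\{s\le t\}} .
\]
Then $Y_t$ is continuous on $\cX$, $k_t$ has norm $1$ in $L^2$, and $Y_t(X(\xi))=\int k_t\,d\Gamma(\xi)$. We claim that
\begin{equation}\label{small}
\E\int\big|Y_t(X(\xi))-\sqrt{f(0)}\,W^\xi(k_t)\big|^2\nu(d\xi)\le Ct .
\end{equation}
The drift in \eqref{semi} contributes at most $Ct$, by \eqref{apriori} and the Cauchy--Schwarz inequality. For the martingale part, by \eqref{iso}, it suffices to check that
\[
\E\big[(\sqrt{\rho^i_s\lambda^i_s}-\sqrt{f(0)})^2/\rho^i_s\big]\le Cs .
\]
On $\{Z^i_s=0\}$ we have $|\rho^i_s-1|\le Cs$ and $|\lambda^i_s-f(0)|\le C\|X_s\|$, and $\E\|X_s\|^2\le Cs$ by \eqref{apriori}. The complement contributes at most $\E[C^{1+Z^i_s}\un_{\{Z^i_s\ge1\}}]\le Cs$. This proves \eqref{small}.

Let $\xi^1,\xi^2$ be independent rows, independent of the network. The covariance of $\cos Y_t(X(\xi^1))$ and $\cos Y_t(X(\xi^2))$ is the variance of $\chi^N(\cos Y_t)$, which tends to $0$. By \eqref{small} and Lemma~\ref{clt}, this covariance is asymptotically within $C\sqrt t$ of
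\[
\E\Big[e^{-\frac{f(0)}2\left(|e^1|^2+(g^1)^2+|e^2|^2+(g^2)^2\right)}\Big(\cosh\big(f(0)\,e^1\cdot e^2\big)-1\Big)\Big].
\]
This expression does not depend on $t$, so it vanishes. Hence $e^1\cdot e^2=0$ almost surely. \qed

\section{Proof of Theorem~\ref{self}}\label{sec4}

We use the representation of Theorem~\ref{main}(ii), and write $a_t=f(\bar X_t)$.

\textbf{Step 1: $\bar\mu$ determines $B^0$.} The measure $\bar\mu$ determines $r$ and the mean $\bar x_t=\E'[\bar X_t]$. By the stochastic Fubini theorem,
\[
\int_0^t\bar x_s\,ds=\int_0^th(t-s)\Big(\E'[b]\int_0^sr_v\,dv+e\,S_s\Big)ds .
\]
Since $0$ is in the essential support of $h$, Titchmarsh's convolution theorem shows that convolution with $h$ is injective on $C([0,T])$. Being continuous, it has a Borel inverse on its range. Thus $S$, and then $B^0=\int r^{-1/2}dS$, are measurable functions of $\bar\mu$. Given $\cW_0$, the law of $B^0$ under $\PP$ is absolutely continuous with respect to Wiener measure. This proves (i).

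\textbf{Step 2: constant row sums.} Suppose that $b$ is constant. Centered functions of $(\beta,\zeta^1)$ belong to $\cH_1$, and $\cJ$ maps them to functions of $\zeta^1$. So the Picard iterates in Proposition~\ref{exist}, started from $0$, are functions of $(\beta,\zeta^1)$ on $\Omega'$. Hence $a_t-r_t\in\cH_1$. Neither $D$ nor $\bar\mu$ involves $\cW_0$, and $\Q$ is deterministic.

\textbf{Step 3: the converse.} Suppose that $\Q$ is deterministic. By Step 1, $B^0$ is independent of $\cW_0$ under $\PP$. Let $\phi$ be a basis vector of $\cH_0$, and put $y=\cW(\phi)$. The law of $y$ is the same under $\PP$ and $\PP^0$. So $\E^0[D\mid B^0,y]$ is a positive function of $B^0$ alone.

On the other hand,
\[
\log D=\cW(v)-\frac12\int_0^T\frac{\theta_t^2}{r_t}\,dt,\qquad v=\int_0^T\frac{a_t}{r_t}\,dS_t\in L^2(\Omega'),
\]
where $v$ is a function of $B^0$. Fix $B^0$, put $\psi_t=\E'[a_t\phi]$, and suppose that $p=\int_0^T\psi_t^2dt>0$. Then
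\[
\int_0^T\frac{\theta_t^2}{r_t}\,dt\ge\frac1{f_+p}\Big(\int_0^T\theta_t\psi_t\,dt\Big)^2=\frac{(p\,y+y')^2}{f_+p},
\]
where $y'$ is a centered Gaussian variable independent of $y$. By the Cauchy--Schwarz inequality,
\[
\E^0[D\mid B^0,y]\le C'e^{C'|y|-c'y^2},
\]
with positive constants $C',c'$ depending on $B^0$. The right side tends to $0$ as $|y|\to\infty$, which is a contradiction.

Hence, almost surely, $a_t$ is orthogonal to $\cH_0$ for almost every $t$. In particular $\E'[f(\bar X_t)\mid b]=r_t$. By \eqref{limit},
\[
\bar X_t=b\,(h*r)_t+\tilde X_t,
\]
where $\tilde X_t$ is independent of $b$ under $\PP'$. By Titchmarsh's theorem, $(h*r)_t\ne0$ on a set of times of positive measure. At such a time, $\E'[f(\bar X_t)\mid b]$ is a strictly monotone function of $b$. It can be constant only if $b$ is almost surely constant. \qed

\section{Appendix}

\subsection{Gaussian conditioning}

The following lemma is the conditioning argument of \citet{bolthausen}, in the form that we need.

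\begin{lem}\label{cond}
Let $W^l$, $l\ge1$, be independent white noises on a separable Hilbert space. Let $\mathsf S_m=(W^l(v_m))_l$, where $v_m$ is a measurable function of $\mathsf S_0,\dots,\mathsf S_{m-1}$ and the $v_m$ are almost surely linearly independent. Then the series defining $\mathsf S_m$ converge almost surely. Moreover $\mathsf S_m=\sum_{p\le m}L_{mp}\eta_p$, where $L$ is the Cholesky factor of the Gram matrix of the $v_m$, and the $\eta^l_p$ are i.i.d.\ standard normal.
\end{lem}

\begin{proof}
Let $(\hat v_m)$ be the Gram--Schmidt orthonormalization of $(v_m)$, so that $v_m=\sum_{p\le m}L_{mp}\hat v_p$. Put $\eta^l_m=W^l(\hat v_m)$. We show by induction that, given $\eta_0,\dots,\eta_{m-1}$, the coefficients of the $W^l$ are distributed as those of
\[
\tilde W^l+\sum_{p<m}\big(\eta^l_p-\tilde W^l(\hat v_p)\big)\la\hat v_p,\cdot\ra,
\]
where the $\tilde W^l$ are new independent white noises. This is trivial for $m=0$. Under this conditional law, $\hat v_m$ is a fixed unit vector orthogonal to $\hat v_0,\dots,\hat v_{m-1}$. So the series $W^l(\hat v_m)$ converges and equals $\tilde W^l(\hat v_m)$. This variable is standard normal and independent of $\tilde W^l-\tilde W^l(\hat v_m)\la\hat v_m,\cdot\ra$, which gives the claim for $m+1$.
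\end{proof}

\subsection{Proof of Proposition~\ref{exist}}

Let $x$ be an $L^2(\Omega')$-valued process, predictable with respect to $B^0$. Let $\mathcal T_H(x)$ be the right side of the first line of \eqref{limit}, computed with $f(x)$ in place of $f(\bar X)$ and with $dS=\sqrt r\,dB^0$. The label is independent of $\beta$ and of the range of $\cJ$, and it has finite second moments. Also $\cJ$ is a contraction, and the square root is Lipschitz on $[f_-,f_+]$. Hence, for two kernels $H,H'$,
\begin{equation}\label{picard}
\E^0\E'\big|\mathcal T_H(x)_t-\mathcal T_{H'}(x')_t\big|^2\le C\int_0^t(H-H')^2(t,s)\,ds+C\|H\|_\infty^2\int_0^t\E^0\E'|x_s-x'_s|^2ds .
\end{equation}
Picard iteration gives existence and uniqueness.

Given $B^0$, the coordinates of $\theta_t$ are centered Gaussian with variance at most $f_+^2$. By Jensen's inequality, Novikov's condition holds on all sufficiently short time intervals. So the exponential process in \eqref{density} is a martingale in the filtration $\sigma(\cW,B^0_s,s\le t)$ \citep[Corollary~3.5.14]{ks}, and $\E^0[D\mid\cW]=1$. By Girsanov's theorem, $B=B^0-\int\theta\,r^{-1/2}dt$ is a Brownian motion under $\PP$ in this filtration. In particular it is independent of $\cW$. \qed

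\subsection{Proof of Proposition~\ref{compact}}

Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $\int\xi\xi^{\top}\nu^N(d\xi)$. Let $(\hat\xi_l)$ be the coordinates of $\xi$ in a corresponding orthonormal eigenbasis, completed by zeros. Since $\sum_l\alpha_l\le C$, we have $\alpha_l\le C/l$. Along a subsequence, $(b(\xi),|\xi|^2,(\hat\xi_l)_l)$ converges in distribution, for the product topology, to some $(b,\varrho,e)$. By Fatou's lemma $|e|^2\le\varrho$, and we put $g=(\varrho-|e|^2)^{1/2}$. For two independent rows,
\[
\E\Big[\Big(\sum_{l>M}\hat\xi^1_l\,\hat\xi^2_l\Big)^2\Big]=\sum_{l>M}\alpha_l^2\le\frac CM ,
\]
uniformly in $N$. So the scalar products of distinct rows converge, jointly with the other variables, to $e^k\cdot e^l$. \qed

\end{document}
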